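# A short proof of the entropic Erdős–Kac limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov, Chistyakov and Kösters found a necessary and sufficient condition for the normalized maximum of a centered random walk to converge to the half-normal law in relative entropy. We give a short, self-contained proof of their theorem. One step of Lindley's recursion bounds the characteristic function of the maximum, and the same step gives a contracting inequality for its entropy. The proof uses no local limit theorem, no asymptotics from fluctuation theory and no entropy power inequality.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. with $\mathbf EX=0$ and $\mathbf EX^2=1$. Put $S_0=0$, $S_n=X_1+\dots+X_n$, and

$$\overline S_n=\max_{1\le k\le n}S_k,\qquad M_n=\max_{0\le k\le n}S_k .$$

Let $Z$ be standard normal, so that $|Z|$ has density $\varphi_+(x)=\sqrt{2/\pi}\,e^{-x^2/2}\,\mathbf 1_{x>0}$. Erdős and Kac [4] proved that $\overline S_n/\sqrt n\Rightarrow|Z|$.

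For a random variable $Y$ with $\mathbf P(Y>0)>0$, define

$$D_+(Y)=\int_0^\infty u\log\frac{u}{\varphi_+}\,dx\in[0,\infty]$$

if the conditional law of $Y$ given $Y>0$ has a density $u$. Otherwise put $D_+(Y)=\infty$. We prove the following analogue of Barron's entropic central limit theorem [2].

**Theorem.** *The following are equivalent:*

* (a) $D_+(X)<\infty$;
* (b) $D_+(\overline S_n/\sqrt n)\to0$ *as* $n\to\infty$;
* (c) $D_+(\overline S_n/\sqrt n)<\infty$ *for some* $n\ge1$.

### Previous work

The equivalence of (a) and (b) is the main result of Bobkov, Chistyakov and Kösters [3, Theorem 1.1]. They prove it when $X$ has a density, and remark without proof that this assumption can be dropped. They also note the equivalence with (c). Theirs is the only earlier proof I know.

Their proof starts from Nagaev's $n$-term formula for the characteristic function of $\overline S_n$. It uses known asymptotics for the moments of the negative part of $\overline S_n$, and Gaussian approximations to the characteristic functions of the sums and to their derivatives. With a binomial decomposition, these extend Aleshkyavichene's local limit theorem [1] to unbounded densities, with a separate error estimate near the origin. The remainder of the decomposition is controlled by the entropy power inequality, and the tails by uniform integrability of $M_n^2/n$. Necessity is deduced from Spitzer's formula.

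### What is new

The contribution of this paper is the proof. It replaces all of the above by two observations.

1. The laws of $M_n$ and $M_n+X$ are both close to the law of $M_{n+1}$. Comparing their characteristic functions gives $|\mathbf Ee^{itM_n/\sqrt n}|\le C/\min(|t|,\sqrt n)$. Hence adding a single variable with bounded density to $M_n$ upgrades weak convergence to $L^2$ convergence of densities (Lemmas 1 and 2).
2. With a fixed probability $\theta>0$, the next step of the walk is drawn from a bounded density. By convexity, a regularized entropy then satisfies a recursive inequality with contraction factor $1-\theta+o(1)$ (inequality (9)).

We do not assume that $X$ has a density. The only outside tools are textbook facts: the inequalities of Jensen and Cauchy–Schwarz, the usual convergence theorems, the Riemann–Lebesgue lemma, Plancherel's theorem and Lévy's continuity theorem. The weak Erdős–Kac theorem is reproved in a few lines. The total variation theorem of [3] follows in Section 5.

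Several ingredients are classical. The recursion is Lindley's [8]. Taking moments and characteristic functions in its stationary version is Kingman's method for queues [6, 7]. Identity (4) below is the one-step form of Nagaev's formula (see [3, Section 3]). The bound $\mathbf P(M_n=0)=O(n^{-1/2})$, which we also reprove, is in [5, Chapter XII]. Splitting off a bounded part of a density goes back to Prokhorov [9] and is used in [3] as well.

**Notation.** Let $F$ be the law of $X$, and put

$$f(t)=\mathbf Ee^{itX},\qquad f_n(t)=\mathbf Ee^{itM_n},\qquad a_n=\mathbf P(M_n=0).$$

We write $x^\pm=\max(\pm x,0)$, $\hat u(t)=\int e^{itx}u(x)\,dx$ and $T_nu(x)=\sqrt n\,u(\sqrt n\,x)$. Constants $C,c>0$ depend only on $F$ and may change from line to line.

## 2. One step of the recursion

Since $\overline S_{n+1}=X_1+\max_{0\le k\le n}(S_{k+1}-S_1)$, we have for $n\ge0$

$$\overline S_{n+1}\overset d=M_n+X,\qquad M_{n+1}\overset d=(M_n+X)^+. \tag{1}$$

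**Lemma 1.** *For $n\ge1$ and $t\in\mathbb R$,*

$$\mathbf EM_n^2\le n,\qquad a_n\le\frac C{\sqrt n},\qquad |1-f(t)|\,|f_n(t)|\le\frac{C\min(|t|,1)}{\sqrt n}.$$

*Proof.* By (1), $\mathbf EM_{n+1}^2\le\mathbf E(M_n+X)^2=\mathbf EM_n^2+1$. This gives the first bound.

Define the nonnegative variables $U_n=M_{n+1}-M_n$ and $V_n=(M_n+X)^-$. Then (1) reads

$$M_n+U_n=M_{n+1}\overset d=M_n+X+V_n. \tag{2}$$

So $U_n$ and $V_n$ have the same mean, say $d_n$. Since $M_n$ is nondecreasing in $n$, both $V_n$ and $d_n$ are nonincreasing. Therefore

$$nd_n\le d_0+\dots+d_{n-1}=\mathbf EM_n\le\sqrt n,$$

that is, $d_n\le n^{-1/2}$.

Let $\kappa=\mathbf EX^+=\mathbf EX^->0$. On $\{M_n=0\}$ we have $V_n=X^-$, and on $\{M_n=S_n\}$ we have $U_n=X_{n+1}^+$. By independence,

$$\kappa\,\mathbf P(M_n=0)\le d_n,\qquad \kappa\,\mathbf P(M_n=S_n)\le d_n. \tag{3}$$

This gives the second bound. Moreover,

$$\mathbf P(V_n>0)\le\mathbf P(M_{n+1}=0),\qquad \mathbf P(U_n>0)\le\mathbf P(M_{n+1}=S_{n+1}),$$

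so by (3) both probabilities are at most $1/(\kappa\sqrt n)$.

Every $Y\ge0$ satisfies $\mathbf E|e^{itY}-1|\le\min\big(|t|\,\mathbf EY,\ 2\mathbf P(Y>0)\big)$. Comparing both $f_n$ and $ff_n$ with $f_{n+1}$ by means of (2), we get

$$|f_n(t)-f(t)f_n(t)|\le\mathbf E|e^{itU_n}-1|+\mathbf E|e^{itV_n}-1|\le\frac2{\sqrt n}\min\Big(|t|,\frac2\kappa\Big).\qquad\blacksquare$$

**The weak limit.** We will need the classical fact that $M_n/\sqrt n\Rightarrow|Z|$. For completeness, here is a proof. By (1),

$$f_{k+1}(s)=f(s)f_k(s)+\mathbf E\big(1-e^{-isV_k}\big). \tag{4}$$

Taking real parts gives

$$\big|\operatorname{Re}f_{k+1}(s)-e^{-s^2/2}\operatorname{Re}f_k(s)\big|\le\big|f(s)-e^{-s^2/2}\big|+\tfrac12s^2\,\mathbf EV_k^2 .$$

Iterating from $f_0=1$ with $s=t/\sqrt n$, we obtain

$$\Big|\mathbf E\cos\frac{tM_n}{\sqrt n}-e^{-t^2/2}\Big|\le n\big|f(t/\sqrt n)-e^{-t^2/(2n)}\big|+\frac{t^2}{2n}\sum_{k<n}\mathbf EV_k^2 .$$

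The first term on the right tends to $0$ because $f(s)=1-s^2/2+o(s^2)$. The second tends to $0$ because $V_k\le X^-$ and $\mathbf P(V_k>0)\to0$, so that $\mathbf EV_k^2\to0$. Thus $M_n/\sqrt n$, multiplied by an independent fair sign, converges weakly to $Z$. Taking absolute values proves the claim.

## 3. Smoothing by a bounded density

In this section we assume that the restriction of $F$ to $(0,\infty)$ has a density $p$, and we set $p=0$ on $(-\infty,0]$.

By (1) and induction, the law of $M_n$ for $n\ge1$ has the form $a_n\delta_0+(1-a_n)v_n(x)\,dx$. Here $v_n$ is a probability density vanishing on $(-\infty,0]$, and $1-a_n\ge\mathbf P(X>0)>0$. Explicitly, $v_1=p/(1-a_1)$ and

$$(1-a_{n+1})\,v_{n+1}=(1-a_n)\,F*v_n+a_n\,p\qquad\text{a.e. on }(0,\infty). \tag{5}$$

**Lemma 2.** *For every bounded probability density $q$ on $\mathbb R$, we have $T_n(q*v_n)\to\varphi_+$ in $L^2(\mathbb R)$.*

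*Proof.* We have

$$|1-f(t)|\ge\mathbf E(1-\cos tX)\ge\int(1-\cos tx)\,p(x)\,dx .$$

The last integral is continuous in $t$ and positive for $t\ne0$. It is asymptotic to $\frac12t^2\int x^2p$ as $t\to0$, and it tends to $\int p>0$ as $|t|\to\infty$ by the Riemann–Lebesgue lemma. Hence $|1-f(t)|\ge c\min(t^2,1)$, and Lemma 1 gives

$$|f_n(t)|\le\frac{C}{\sqrt n\,\min(|t|,1)}\qquad(t\ne0).$$

Since $a_n\le C/\sqrt n$, a bound of the same form holds for $\hat v_n=(f_n-a_n)/(1-a_n)$. That is,

$$|\hat v_n(t/\sqrt n)|\le\frac C{\min(|t|,\sqrt n)}. \tag{6}$$

The Fourier transform of $T_n(q*v_n)$ is $h_n(t)=\hat q(t/\sqrt n)\,\hat v_n(t/\sqrt n)$. It converges pointwise to $\hat\varphi_+$, because $M_n/\sqrt n\Rightarrow|Z|$ and $a_n\to0$.

For $|t|\le\sqrt n$, (6) bounds $|h_n(t)|$ by the square-integrable function $\min(1,C/|t|)$. So $h_n\mathbf 1_{|t|\le\sqrt n}\to\hat\varphi_+$ in $L^2$ by dominated convergence. On the remaining range, (6) and $q\in L^2$ give

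$$\int_{|t|>\sqrt n}|h_n|^2\,dt\le\frac{C^2}n\int|\hat q(t/\sqrt n)|^2\,dt=\frac{C^2\|\hat q\|_2^2}{\sqrt n}\to0 .$$

Plancherel's theorem completes the proof. $\blacksquare$

## 4. Proof of the theorem

Suppose that $\mathbf EY^2<\infty$ and that $Y$ given $Y>0$ has density $u$. Then

$$D_+(Y)=\int u\log u+\frac12\log\frac\pi2+\frac12\int x^2u . \tag{7}$$

The negative part of $u\log u$ is integrable, because $u\log(u/\varphi_+)\ge-\varphi_+/e$ and $u\log\varphi_+$ is integrable on $(0,\infty)$. Also $0\le\log(1+u)-(\log u)^+\le\log2$. Hence

$$D_+(Y)<\infty\iff\int u\log(1+u)<\infty . \tag{8}$$

The condition on the right is preserved when $u$ is dilated, multiplied by a positive constant, or replaced by a smaller nonnegative function.

**(b) ⇒ (c)** is trivial.

**(c) ⇒ (a).** On the event $\{X_2\le0,\dots,X_n\le0\}$ we have $\overline S_n=X_1$. So the law of $\overline S_n$ dominates the measure $\mathbf P(X\le0)^{n-1}F$, and $\mathbf P(X\le0)>0$. Thus on $(0,\infty)$ the law $F$ has a density bounded by a constant multiple of the density of $\overline S_n$. Now (8) gives (a).

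**(a) ⇒ (b).** By (a) and (8), the density $p$ of Section 3 exists and $\int p\log(1+p)<\infty$. The density of $\overline S_n/\sqrt n$ given $\overline S_n>0$ is $g_n=T_nv_n$.

*Step 1: a regularized entropy.* Fix $\lambda>0$. For measurable $u\ge0$ on $\mathbb R$, put

$$J_n(u)=\int u\log\big(1+\lambda\sqrt n\,u\big)\,dx\in[0,\infty].$$

A change of variables gives $J_n(u)=J_1(T_nu)$. For $s>0$, the function $y\mapsto y\log(1+sy)$ on $[0,\infty)$ has derivative $\log(1+sy)+sy/(1+sy)$, which is increasing and lies in $[0,2sy]$. We use three properties of $J_n$.

* (i) $J_n$ is monotone and convex. By Jensen's inequality and Fubini's theorem, $J_n(R*u)\le J_n(u)$ for every probability measure $R$.
* (ii) $J_1$ is finite and continuous on the nonnegative functions in $L^2$. Indeed, $J_1(u)\le\lambda\|u\|_2^2$ and $|J_1(u)-J_1(w)|\le\lambda\int|u^2-w^2|\le\lambda\|u-w\|_2\|u+w\|_2$.
* (iii) For $b\ge1$ we have $J_{n+1}(bu)\le b^2\sqrt{1+1/n}\,J_n(u)$. This holds because $\log(1+ry)\le r\log(1+y)$ for $r\ge1$ and $y\ge0$.

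*Step 2: the contraction.* Let $\theta=\int\min(p,1)\in(0,1)$ and $q=\min(p,1)/\theta$. Then $q$ is a bounded probability density, and $F=\theta\,q(x)\,dx+(1-\theta)R$ for a probability measure $R$. By (5), almost everywhere on $\mathbb R$,

$$(1-a_{n+1})\,v_{n+1}\le(1-a_n)\theta\;q*v_n+(1-a_n)(1-\theta)\,R*v_n+a_n\,p .$$

The three coefficients on the right sum to $1$. Put $j_n=J_n(v_n)=J_1(g_n)$. Applying (iii) and (i), and then bounding $1-a_n$ by $1$, we obtain

$$j_{n+1}\le\frac{\sqrt{1+1/n}}{(1-a_{n+1})^2}\,\Big[\theta\,J_n(q*v_n)+(1-\theta)\,j_n+a_nJ_n(p)\Big]. \tag{9}$$

The factor in front tends to $1$. By Lemma 2 and (ii), the numbers $J_n(q*v_n)$ are finite and tend to $J_1(\varphi_+)$. By (a), $J_1(p)$ and $j_1$ are finite, and Lemma 1 gives

$$a_nJ_n(p)\le\frac C{\sqrt n}\Big(J_1(p)+\frac12\log n\Big)\to0 .$$

So (9) shows that every $j_n$ is finite, and that $j_{n+1}\le(1-\theta/2)j_n+O(1)$ for large $n$. Hence $\ell=\limsup j_n$ is finite. Taking upper limits in (9) gives $\ell\le\theta J_1(\varphi_+)+(1-\theta)\ell$, that is,

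$$\limsup_{n\to\infty}J_1(g_n)\le J_1(\varphi_+). \tag{10}$$

*Step 3: removing the regularization.* Every probability density $u$ satisfies

$$\int u\log u\le\int u\log(u+1/\lambda)=J_1(u)-\log\lambda .$$

Thus (10) gives $\limsup\int g_n\log g_n\le\int\varphi_+\log(\varphi_++1/\lambda)$ for every $\lambda>0$. Letting $\lambda\to\infty$, we get by monotone convergence

$$\limsup_{n\to\infty}\int g_n\log g_n\le\int\varphi_+\log\varphi_+=-\frac12\log\frac\pi2-\frac12 .$$

Finally, by Lemma 1,

$$\int x^2g_n=\frac{\mathbf EM_n^2}{n(1-a_n)}\le\frac1{1-a_n}\to1 .$$

Inserting these two bounds into (7) gives $\limsup D_+(\overline S_n/\sqrt n)\le0$. Since $D_+\ge0$, this proves (b). $\blacksquare$

## 5. Total variation

Lemma 2 also yields the second theorem of [3], which needs no entropy condition.

**Corollary** ([3, Theorem 1.2]). *If $X$ has a density, then $\overline S_n/\sqrt n\to|Z|$ in total variation.*

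*Proof.* Let $\rho$ be the density of $X$, and let $q$ be any bounded probability density. By (1), $\overline S_{n+1}$ has density $w_n=a_n\rho+(1-a_n)\,\rho*v_n$, and

$$\|w_n-q*v_n\|_1\le2a_n+\|\rho-q\|_1 .$$

By Lemma 2, the probability densities $T_n(q*v_n)$ converge to $\varphi_+$ in measure, and hence in $L^1$ by Scheffé's lemma. Since $T_n$ preserves the $L^1$ norm,

$$\limsup_{n\to\infty}\|T_nw_n-\varphi_+\|_1\le\|\rho-q\|_1 .$$

The right side can be made arbitrarily small, so $\overline S_{n+1}/\sqrt n\to|Z|$ in total variation. We may replace $\sqrt n$ by $\sqrt{n+1}$, because total variation distance is invariant under scaling and $\sqrt{n/(n+1)}\,|Z|\to|Z|$ in total variation. $\blacksquare$
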